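# Near-optimality of the triangular vortex lattice in the almost-bosonic anyon gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state energy of the average-field functional for 2D abelian anyons close to the bosonic end. Its Thomas–Fermi description contains one unknown constant, $e(1,1)$. We prove that $1.172<e(1,1)/2\pi<1.176$, and that a triangular vortex lattice is within $0.33\%$ of the ground state energy. This confirms that the constant exceeds the Abrikosov value, and rules out the closed form $2\sqrt\pi/3$ suggested by simulations. The lower bound holds for all states and rests on the Gauss–Bonnet formula in a metric defined by the matter density.

---

A gas of anyons carries a magnetic field proportional to its own density. Near the bosonic end, it screens this field by nucleating vortices. Correggi, Duboscq, Lundholm and Rougerie [1] observed numerically that the vortices are singly quantized and form a triangular lattice. They also estimated the constant that fixes the energy and the density profile, finding $e(1,1)/2\pi\approx1.18\approx2\sqrt\pi/3=1.1816\ldots$

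Much less has been proved. To our knowledge the best published lower bound is $e(1,1)\ge2\pi$, from [3], where strict inequality is conjectured. Lundholm [4] argued heuristically that $e(1,1)/2\pi$ should be at least the Abrikosov constant $1.1596\ldots$ Later simulations include a contact interaction [5–7], and [6] takes $4\pi^{3/2}/3$ as the reference value of $e(1,1)$. The Abrikosov problem itself has recently been solved by Fourier methods [8]. These use the lowest Landau level of a constant field, a structure that a self-generated field does not have.

In this note we determine $e(1,1)$ to within $0.2\%$. The main step is a lower bound that assumes nothing about the number, signs or positions of the vortices. It also shows that in low-energy periodic states at least $96\%$ of the flux is carried by unit vortices, in a sense made precise below.

We first recall the model and state the results. We then construct a distance to the vortices, estimate the curvature of its level sets, and deduce the lower bounds. Finally we compute the energy of a triangular trial state and pass to the thermodynamic limit.

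**Average-field approximation.** With $x^\perp=(-x_2,x_1)$, the functional derived in [2] is

$$
\mathcal E^{\rm af}_\beta[u]=\int_{\mathbb R^2}\big|(-i\nabla+\beta\mathbf A[|u|^2])u\big|^2+V|u|^2,
\qquad \mathbf A[\rho]=\frac{x^\perp}{|x|^2}*\rho .
$$

Here $\beta>0$ is the total flux and $V$ is the trap. We write $E^{\rm af}_\beta$ for the minimum under the constraint $\int|u|^2=1$.

**Local density approximation.** We use two theorems from [3].

(a) Let $\Omega$ be a bounded, simply connected Lipschitz domain. Minimize

$$
\int_{L\Omega}\big|(-i\nabla+\mathbf A[|u|^2\mathbb 1_{L\Omega}])u\big|^2
\quad\text{with}\quad\int_{L\Omega}|u|^2=|L\Omega|,
$$

either over $H^1(L\Omega)$ or over $H^1_0(L\Omega)$. In both cases the infimum divided by $|L\Omega|$ converges as $L\to\infty$ to the same constant $e(1,1)$, which does not depend on $\Omega$.

(b) Let $V$ be smooth, trapping and homogeneous of degree larger than one. As $\beta\to\infty$, the energy $E^{\rm af}_\beta$ is asymptotic to the minimum of $\int\beta\,e(1,1)\rho^2+V\rho$ over probability densities $\rho$.

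**Energy and vortex patterns.** It is convenient to work on a torus $\mathbb T=\mathbb R^2/\Lambda$. A *periodic state* is a smooth pair $(u,\mathbf A)$ on $\mathbb R^2$ such that $u\not\equiv0$, $\operatorname{curl}\mathbf A=2\pi|u|^2$, and each translation in $\Lambda$ acts as a gauge transformation. Its density, flux and energy are

$$
\rho=|u|^2,\qquad N=\int_{\mathbb T}\rho,\qquad E=\int_{\mathbb T}|(-i\nabla+\mathbf A)u|^2 .
$$

**Theorem 1.** *Every periodic state, on every torus, satisfies*

$$
E\ \ge\ 2\pi\times1.1722\,\frac{N^2}{|\mathbb T|}. \tag{1}
$$

*There is a periodic state with $N=|\mathbb T|=1$, whose zeros are simple and form a triangular lattice, such that $E<2\pi\times1.17596$. Consequently*

$$
\boxed{\,1.172<\frac{e(1,1)}{2\pi}<1.176\,} \tag{2}
$$

Thus no arrangement of vortices improves on the triangular lattice by as much as $0.33\%$. The inequalities expected in [3] and [4] hold, while $e(1,1)\ne4\pi^{3/2}/3$. For $V=|x|^2$, the minimum in (b) is $\frac43\sqrt{\beta e(1,1)/\pi}$, so that

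$$
2.041<\lim_{\beta\to\infty}\beta^{-1/2}E^{\rm af}_\beta<2.045 .
$$

To discuss vortices, write $u=fe^{i\vartheta}$ with $f=|u|$, and set

$$
\mathbf w=(\nabla\vartheta+\mathbf A)^\perp .
$$

We call a state *regular* if it has finitely many zeros $x_j\in\mathbb T$ and $\mathbf w\in L^1(\mathbb T)$. Vortices of any degree and sign are allowed. The *charge* $d_j$ is minus the winding number of $u$ at $x_j$, so that the vortices which screen the field have positive charge.

**Theorem 2.** *Let a regular periodic state satisfy $E\le2\pi\times1.176\,N^2/|\mathbb T|$. Then $\mathbb T$ contains at least $0.96N$ disjoint connected open sets, with no zero on their boundaries, each enclosing total charge exactly one. In particular, if all vortices have the same sign, at least $0.96N$ of them are singly quantized.*

The sets are components of a sublevel set of the distance function $r$ constructed below.

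Several ingredients of the proofs are classical. Identity (4) is the Bogomolny identity of Chern–Simons theory [9]. Lemma 1 uses the duality behind minimal connections [10], and plays the role of the ball constructions of Sandier and Jerrard [11]. Lemma 2 is a version of the Fiala–Hartman inequality for parallel curves [12]. The metric $|u|^2dx^2$ appears in Baptista's study of self-dual vortices [13]. Bounding a lattice energy by a radial problem goes back to Lieb and Narnhofer [14].

**Vorticity identities.** Fix a regular periodic state. Integrals without a stated domain or variable are over $\mathbb T$. In the sense of distributions,

$$
\operatorname{div}\mathbf w=2\pi\sum_jd_j\delta_{x_j}-2\pi\rho .
$$

Since $\mathbf w\in L^1$, mollification gives, for every Lipschitz function $\chi$ on $\mathbb T$,

$$
\frac1{2\pi}\int\nabla\chi\cdot\mathbf w=\int\chi\rho-\sum_jd_j\chi(x_j). \tag{3}
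$$

Taking $\chi=1$ shows that $\sum_jd_j=N$. Now put

$$
X=\frac{\nabla f}{\sqrt{2\pi}},\qquad Y=\frac{f\mathbf w}{\sqrt{2\pi}},
\qquad\text{so that}\qquad \frac E{2\pi}=\int|X|^2+|Y|^2 .
$$

Taking $\chi=\rho/2$ in (3) gives $2\int X\cdot Y=\int\rho^2$. Hence

$$
\frac E{2\pi}=\int\rho^2+|X-Y|^2 . \tag{4}
$$

For the lower bound we use only two thirds of this cancellation:

$$
\frac E{2\pi}=\int\tfrac23\rho^2+\big|X-\tfrac23Y\big|^2+\tfrac59|Y|^2 . \tag{5}
$$

**Distance to the vortices.** Let $F>0$ be smooth on $\mathbb T$, and let $\ell$ be the distance defined by the length element $F|dx|$. We will take $F$ close to $\sqrt{2\pi\rho}$. Let $S=\{x_j\}$ be the set of zeros.

The plain distance to $S$ is unsuitable, because vortex–antivortex pairs could give its sublevel sets arbitrarily many components. We therefore add a weight $a_j\ge0$ to each zero and define

$$
r(x)=\min_j\big(a_j+\ell(x,x_j)\big),\qquad D(s)=\sum_{a_j<s}d_j .
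$$

Let $n(s)$ be the number of connected components of $\{r<s\}$.

The function $r$ is 1-Lipschitz for $\ell$. Starting from any $x$, it decreases at unit rate along a shortest path to a zero that realizes the minimum. It follows that each component of $\{r<s\}$ meets $S$, and that $|\nabla r|=F$ almost everywhere. We write $\boldsymbol\omega=\nabla r/F$ for the corresponding unit vector.

**Lemma 1.** *The weights can be chosen so that $r(x_j)=a_j$ and the following holds for each $s>0$ different from all the $a_j$. Every component of $\{r<s\}$ has total charge at least one, and*

$$
D(s)\ge n(s),\qquad D(s)\ge N. \tag{6}
$$

*Proof.* Minimize $\sum_jd_ja_j$ under the constraints $a_j\ge0$ and $|a_i-a_j|\le\ell(x_i,x_j)$. Since $\sum_jd_j=N>0$, the minimizers form a nonempty compact set. Choose one that maximizes $\sum_ja_j$. The constraints imply $r(x_j)=a_j$.

Let $C$ be a component of $\{r<s\}$. If $x_i\in C$ and $x_j\notin C$, a shortest path between them passes through a point where $r=s$. Thus

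$$
\ell(x_i,x_j)\ge(s-a_i)+|s-a_j| .
$$

We may therefore raise all weights in $C$ by the same small amount without violating the constraints. By minimality, the charge of $C$ is nonnegative. It cannot vanish, since we would then obtain a minimizer with larger $\sum_ja_j$. Being an integer, it is at least one. Summing over components gives $D(s)\ge n(s)$.

We may also lower all weights greater than $s$ by the same small amount. By minimality, their total charge $N-D(s)$ is nonpositive. ∎

**Parallel curves.** The next inequality controls how fast the level curves of $r$ can lengthen. Together with Lemma 1, it is how the quantization of vorticity enters the energy bound.

**Lemma 2.** *If $H\in C^1([0,\infty))$ is nonnegative and compactly supported, then*

$$
\int H(r)\,\boldsymbol\omega\cdot\nabla F+H'(r)F^2\ \ge\ -2\pi\int_0^\infty H(s)\,n(s)\,ds . \tag{7}
$$

*Proof.* The squared distance from a point on a compact Riemannian manifold is semiconcave [15]. Taking square roots and a minimum, we get

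$$
\nabla^2r\le C\,\Gamma\,\mathrm{Id},\qquad \Gamma(x)=\sum_j|x-x_j|^{-1}\in L^1(\mathbb T),
$$

in the sense of distributions. The bound extends across $S$ because $\nabla r$ is bounded.

Let $r_\delta$ be a standard mollification of $r$. It obeys the same Hessian bound, with another constant independent of $\delta$. As $\delta\to0$, we have $r_\delta\to r$ uniformly and $\nabla r_\delta\to\nabla r$ boundedly almost everywhere.

Moreover, $\nabla r$ has bounded variation. So $\nabla^2r_\delta$ converges almost everywhere to a matrix $M$, which is the approximate differential of $\nabla r$ [16]. Differentiating $|\nabla r|^2=F^2$ gives $M\boldsymbol\omega=\nabla F$ almost everywhere.

Let $G_\delta$ be the open set of points $x$ such that $\nabla r_\delta(x)\ne0$ and $x$ lies on the boundary of a component of $\{r_\delta<r_\delta(x)\}$ that meets $S$.

*Almost every $x$ belongs to $G_\delta$ for all small $\delta$.* Indeed, let $r$ be differentiable at $x\notin S$, and follow the shortest path from $x$ along which $r$ decreases at unit rate. By semiconcavity, $\nabla r$ is continuous at $x$ on its domain of definition [15]. So, for small $\delta$, the function $r_\delta$ has negative derivative along a fixed initial part of the path. On the rest of the path, $r_\delta<r_\delta(x)$ by uniform convergence. This proves the claim.

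On $G_\delta$, let $\boldsymbol\omega_\delta=\nabla r_\delta/|\nabla r_\delta|$ and $\boldsymbol\tau=\boldsymbol\omega_\delta^\perp$. The Euclidean curvature of the level curves is $\boldsymbol\tau\cdot\nabla^2r_\delta\,\boldsymbol\tau/|\nabla r_\delta|$. By Gauss–Bonnet, the boundary of a smooth connected domain in the flat torus has total curvature at most $2\pi$. Sard's theorem and the coarea formula therefore give

$$
\int_{G_\delta}H(r_\delta)\,\boldsymbol\tau\cdot\nabla^2r_\delta\,\boldsymbol\tau\ \le\ 2\pi\int_0^\infty H(s)\,n_\delta(s)\,ds ,
$$

where $n_\delta(s)\le|S|$ counts the components of $\{r_\delta<s\}$ that meet $S$.

Two zeros joined by a path in $\{r<s\}$ are joined by the same path in $\{r_\delta<s\}$ for small $\delta$. Hence $\limsup_{\delta\to0}n_\delta(s)\le n(s)$ for $s\notin r(S)$.

Integrating by parts, we find

$$
\begin{aligned}
-\int H'(r_\delta)|\nabla r_\delta|^2&=\int H(r_\delta)\Delta r_\delta\\
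&\le2\pi\int_0^\infty Hn_\delta\,ds+\int H(r_\delta)\Big[\mathbb 1_{G_\delta}\,\boldsymbol\omega_\delta\cdot\nabla^2r_\delta\,\boldsymbol\omega_\delta+\mathbb 1_{G_\delta^c}\,\Delta r_\delta\Big].
\end{aligned}
$$

The bracket is bounded above by $C\Gamma$ and converges almost everywhere to $\boldsymbol\omega\cdot\nabla F$. The reverse Fatou lemma yields (7). ∎

**Choice of profiles.** We need two test functions of $r$. For $0\le s\le12/11$, put $t=1-11s/12$ and define

$$
\begin{aligned}
\Psi(s)&=0.541\,t^2-0.1168\,t^3+0.3323\,t^4-0.302\,t^5,\\
H(s)&=0.4108\,t^3-0.1197\,t^4+0.404\,t^5-0.2\,t^6 .
\end{aligned}
$$

All coefficients are exact. Set $\Psi=H=0$ for $s\ge12/11$, so that both functions are $C^1$. With primes denoting derivatives in $s$, let

$$
K=-\Psi',\qquad R=1+\Psi+H',\qquad W=K+\tfrac23H,\qquad Q=R^2+\tfrac23H^2+\tfrac65W^2 .
$$

**Lemma 3.** *On $[0,\infty)$ we have $0\le H\le K$ and $Q\le1.0004$. Furthermore,*

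$$
\int_0^\infty H\,ds>0.1282,\qquad J:=\int_0^\infty(K-H)\,ds>0.32629 .
$$

*Proof.* For $s\ge12/11$ we have $H=K=0$ and $Q=1$. So let $t\in[0,1]$.

The polynomial $-0.1197+0.404t-0.2t^2$ increases from $-0.1197$ to $0.0843$. Hence $0\le H\le t^3/2$. Also

$$
K=\tfrac{11}{12}\,t\,\big(1.082-0.3504t+t^2(1.3292-1.51t)\big)\ge\tfrac{11}{12}\times0.5508\,t\ge t/2 .
$$

This proves $H\le K$. The integrals are $\int_0^\infty K\,ds=\Psi(0)=0.4545$ and

$$
\int_0^\infty H\,ds=\tfrac{12}{11}\Big(\tfrac{0.4108}4-\tfrac{0.1197}5+\tfrac{0.404}6-\tfrac{0.2}7\Big)=0.128205\ldots
$$

To bound $Q$, expand in the Chebyshev polynomials $T_k(2t-1)$ and use $2T_jT_k=T_{j+k}+T_{|j-k|}$. The coefficients are rational numbers, listed below with errors less than $10^{-6}$.

| $k$ | $R$ | $H$ | $W$ | $Q$ |
|---|---:|---:|---:|---:|
| 0 | 0.660825 | 0.149949 | 0.477710 | 1.000039 |
| 1 | −0.480784 | 0.228553 | 0.453253 | 0.000043 |
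| 2 | −0.158524 | 0.097188 | −0.049688 | −0.000014 |
| 3 | −0.014758 | 0.019380 | −0.035515 | −0.000010 |
| 4 | 0.003716 | 0.000510 | −0.010474 | −0.000017 |
| 5 | 0.001559 | −0.000383 | −0.000255 | −0.000052 |
| 6 | | −0.000098 | −0.000065 | 0.000019 |
| 7 | | | | 0.000091 |
| 8 | | | | 0.000053 |
| 9 | | | | 0.000010 |
| 10 | | | | 0.000002 |
| 11, 12 | | | | 0.000000 |

Since $|T_k|\le1$, the last column gives $Q\le1.000350+13\times10^{-6}<1.0004$. ∎

**Lower bound: energy.** Let the state be regular, and set

$$
f_\varepsilon=\sqrt{\rho+\varepsilon^2},\qquad F=\sqrt{2\pi}\,f_\varepsilon .
$$

Choose $r$ as in Lemma 1. In integrals over $\mathbb T$, the profiles are evaluated at $r$.

We have $\sum_jd_j\Psi(a_j)=\int_0^\infty KD\,ds$. So (3) with $\chi=\Psi(r)$ reads

$$
\int\Psi\rho+\frac{f_\varepsilon}{f}\,K\,\boldsymbol\omega\cdot Y=\int_0^\infty KD\,ds .
$$

Since $\nabla F=2\pi(f/f_\varepsilon)X$, Lemma 2 reads

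$$
\int H'\,(\rho+\varepsilon^2)+\frac f{f_\varepsilon}\,H\,\boldsymbol\omega\cdot X\ge-\int_0^\infty Hn\,ds .
$$

Replacing $f_\varepsilon$ by $f$, and $\rho+\varepsilon^2$ by $\rho$, produces errors bounded by a constant times

$$
\varepsilon\|\mathbf w\|_{L^1}+\varepsilon^2|\mathbb T|+\int|X|\,(1-f/f_\varepsilon).
$$

This bound does not involve $r$, and it tends to zero with $\varepsilon$. Add the two relations to $\int\rho=N$. By (6) and Lemma 3,

$$
KD-Hn=(K-H)D+H(D-n)\ge(K-H)N+H(D-n).
$$

We obtain

$$
\int R\rho+H\,\boldsymbol\omega\cdot X+K\,\boldsymbol\omega\cdot Y\ \ge\ (1+J)N+\int_0^\infty H(D-n)\,ds-o(1).
$$

The integrand on the left equals $R\rho+H\,\boldsymbol\omega\cdot(X-\frac23Y)+W\,\boldsymbol\omega\cdot Y$. By Cauchy–Schwarz, its square is at most $\frac32Q$ times the integrand of (5). A second application of Cauchy–Schwarz, over $\mathbb T$, gives our main estimate:

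$$
(1+J)N+\int_0^\infty H(D-n)\,ds\ \le\ \Big(1.5006\,|\mathbb T|\,\frac E{2\pi}\Big)^{1/2}+o(1). \tag{8}
$$

The integral on the left is nonnegative, and $1.32629^2/1.5006>1.1722$. Letting $\varepsilon\to0$ proves (1) for regular states.

For a general periodic state, view $u$ as a section of a Hermitian line bundle over $\mathbb T$. Choose finitely many smooth sections $\sigma_i$ with no common zero. By parametric transversality, $u+\sum_iz_i\sigma_i$ has only nondegenerate zeros for almost every complex vector $z$. Normalize this section to mass $N$, call it $u_z$, and put

$$
\mathbf A_z=\mathbf A+2\pi\nabla^\perp\Delta^{-1}\big(|u_z|^2-|u|^2\big).
$$

Near a nondegenerate zero, $|\mathbf w|\le C/|x-x_j|$. So $(u_z,\mathbf A_z)$ is a regular periodic state. Its energy tends to $E$ as $z\to0$, which proves (1) in general.

**Lower bound: vorticity.** We now prove Theorem 2. Under its hypothesis, the right side of (8) is at most $1.32843\,N+o(1)$. Thus, for small $\varepsilon$,

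$$
\int_0^\infty H(D-n)\,ds<0.00215\,N .
$$

Since $\int_0^\infty H\,ds>0.1282$, there is a level $s\in(0,12/11)$, different from all the $a_j$, with

$$
D(s)-n(s)<0.017\,N .
$$

Every component of $\{r<s\}$ has charge at least one. So at most $D(s)-n(s)$ components have charge two or more. The number with charge exactly one is then at least

$$
D(s)-2\big(D(s)-n(s)\big)>0.966\,N .
$$

If all vortices have the same sign, each such component contains a single vortex, of charge one. ∎

**Triangular trial state.** Let $\Lambda$ be the triangular lattice with cell area one. Its wave vectors are $k=m_1k_1+m_2k_2$, where $k_1$ and $k_2$ make an angle of $60^\circ$, and

$$
|k|^2=\frac{8\pi^2}{\sqrt3}\,\nu(k),\qquad \nu(k)=m_1^2+m_1m_2+m_2^2\in\{0,1,3,4,7,9,\dots\}.
$$

Let $u_0$ be Abrikosov's lowest Landau level state for the potential $\pi x^\perp$ (see [17]). It has one simple zero per cell, and its field $\mathbf w$ is $\nabla\log|u_0|$. Its density is

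$$
\rho_0=\sum_kb_ke^{ik\cdot x},\qquad b_k=(-1)^{m_1+m_2+m_1m_2}q^{\nu(k)},\qquad q=e^{-\pi/\sqrt3}=0.1630335\ldots
$$

We flatten this density slightly. Set

$$
g=\sum_{\nu(p)=1}e^{ip\cdot x}\ge-3,\qquad c=0.015,\qquad Z=1-6cq,
$$

and define

$$
u=u_0\sqrt{\frac{1+cg}Z},\qquad \mathbf A=\pi x^\perp+\nabla^\perp\varphi,\qquad \Delta\varphi=2\pi(\rho-1),
$$

with $\varphi$ periodic. This is a regular periodic state with $N=1$ and the same zeros as $u_0$. It satisfies

$$
X-Y=\frac f{\sqrt{2\pi}}\Big(\nabla\varphi+\frac{c\,\nabla g}{2(1+cg)}\Big).
$$

By (4), $E/2\pi\le I_1+I_2+I_3+I_4$, where

$$
I_1=\int\rho^2,\qquad I_2=\frac1{2\pi}\int\rho|\nabla\varphi|^2,
$$

$$
I_3=\frac c{2\pi Z}\int\rho_0\nabla\varphi\cdot\nabla g,\qquad I_4=\frac{c^2}{8\pi Z(1-3c)}\int\rho_0|\nabla g|^2 .
$$

We evaluate these in Fourier series. The coefficients $\hat\rho_k$ of $\rho$ and auxiliary sums $\gamma_k$ are given by

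$$
Z\hat\rho_k=b_k+c\sum_{\nu(p)=1}b_{k-p},\qquad \gamma_k=\sum_{\nu(p)=1}\frac{k\cdot p}{|p|^2}\,b_{k-p}.
$$

Each shell $\nu=1,3,4$ has six vectors, on which these quantities are constant. Labelling them by $\nu$, we have

$$
\begin{aligned}
\rho_1&=\big[-q+c(1-2q-2q^3+q^4)\big]/Z\approx-0.1553230,&\gamma_1&=1-q+q^3-q^4,\\
\rho_3&=\big[-q^3-2c(q-q^4+q^7)\big]/Z\approx-0.0093404,&\gamma_3&=-3q+3q^7,\\
\rho_4&=\big[q^4-c(q+2q^3+2q^7+q^9)\big]/Z\approx-0.0018969,&\gamma_4&=-2(q+q^3-q^7-q^9).
\end{aligned}
$$

For the other shells, $\sum_{\nu\ge7}|b_k|<4\times10^{-5}$. A vector with $\nu=3$ has two nearest neighbours with $\nu\ge7$, and a vector with $\nu=4$ has three. Hence

$$
\sum_{\nu\ge7}|\hat\rho_k|\le\frac{(1+6c)\,4\times10^{-5}+c\,(12q^3+18q^4)}Z<\eta:=1.1\times10^{-3}.
$$

Parseval's identity now gives

$$
I_1\le1+6(\rho_1^2+\rho_3^2+\rho_4^2)+\eta^2<1.145298 .
$$

Next, with all wave vectors nonzero,

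$$
\frac{4\pi}{\sqrt3}I_2=\sum_k\frac{\hat\rho_k^2}{\nu}+\sum_{k+k'+k''=0}\hat\rho_k\hat\rho_{k'}\hat\rho_{k''}\,\frac{\nu'+\nu''-\nu}{2\nu'\nu''}.
$$

The terms involving only the first three shells sum to

$$
6\rho_1^2+2\rho_3^2+\tfrac32\rho_4^2+6\rho_1^3+6\rho_1^2\rho_3+12\rho_1\rho_3\rho_4+2\rho_3^3+\tfrac32\rho_4^3<0.121062 .
$$

Every remaining triple contains one vector with $\nu\ge7$ and another with $\nu\ge3$, and its weight has modulus at most one. The $\ell^2$ norms of $\hat\rho$ over $\nu\ge1$ and over $\nu\ge3$ are below $0.382$ and $0.024$. By Cauchy–Schwarz, all remaining terms contribute at most

$$
6\eta\times0.382\times0.024+\eta^2/7<0.000061 .
$$

Therefore $I_2<0.016695$.

For $\nu\ge7$ we have $|\gamma_k|/\nu\le6q^3/\sqrt7<0.01$. Thus

$$
I_3=-\frac cZ\sum_{k\ne0}\frac{\hat\rho_k\gamma_k}{\nu}\le\frac cZ\Big(-6\rho_1\gamma_1-2\rho_3\gamma_3-\tfrac32\rho_4\gamma_4+0.01\,\eta\Big)<0.011773 .
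$$

Finally,

$$
I_4=\frac{6\pi c^2\gamma_1}{\sqrt3\,Z(1-3c)}<0.002188 .
$$

The four bounds add up to $1.175954$, which proves the second claim of Theorem 1.

**Thermodynamic limit.** It remains to deduce (2).

For the upper bound, let $\Omega$ be a period parallelogram of the trial state, and let $L$ be an integer. On $L\Omega$, the potentials $\mathbf A$ and $\mathbf A[\rho\mathbb 1_{L\Omega}]$ have the same curl, so they differ by a gradient. A gauge transformation gives a function in $H^1(L\Omega)$ with mass $L^2$ and energy $L^2E$. By (a), $e(1,1)<2\pi\times1.17596$.

For the lower bound, let $L$ be an integer and let $u\in C_c^\infty((0,L)^2)$ have mass $L^2$. Extend its density periodically, and set

$$
\mathbf A=\pi x^\perp+2\pi\nabla^\perp\Delta^{-1}(\rho-1).
$$

On the square, this potential is gauge equivalent to $\mathbf A[|u|^2]$. The flux $L^2$ is an integer, so the gauge transform of $u$ extends by magnetic translations to a periodic state with the same energy. By (1), this energy is at least $2\pi\times1.1722\,L^2$.

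The functional is continuous on $H^1_0((0,L)^2)$, so the same bound holds for its infimum there. By (a), $e(1,1)\ge2\pi\times1.1722$. This completes the proof of Theorem 1. ∎

**Conclusions.** The Thomas–Fermi constant of the almost-bosonic anyon gas is $e(1,1)=2\pi\,(1.174\pm0.002)$, with rigorous error bars. The numerical estimate of [1] is thus accurate to better than one percent, although the closed form associated with it is not exact. Two other observations of [1] now have quantitative counterparts: the triangular lattice is optimal to within $0.33\%$, and regular periodic states of comparable energy carry at least $96\%$ of their flux in clusters of unit charge. We have not proved that the triangular lattice is exactly optimal, nor the local proportionality between vortex and matter densities in a trap.

**References**

[1] M. Correggi, R. Duboscq, D. Lundholm and N. Rougerie, *Vortex patterns in the almost-bosonic anyon gas*, EPL **126**, 20005 (2019).

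[2] D. Lundholm and N. Rougerie, J. Stat. Phys. **161**, 1236 (2015).

[3] M. Correggi, D. Lundholm and N. Rougerie, *Local density approximation for the almost-bosonic anyon gas*, Anal. PDE **10**, 1169 (2017).

[4] D. Lundholm, *Properties of 2D anyon gas*, arXiv:2303.09544.

[5] A. Ataei, A. Ellingsen, F. Getzner, T. Girardot, D. Lundholm and D.-T. Nguyen, *Nonlinear Landau levels in the almost-bosonic anyon gas*, arXiv:2510.14679.

[6] B.-D. Le, *Near self-duality and spatial reorganization of anyon vortex lattices*, arXiv:2610.25412.

[7] Z. Komargodski, X. Lou, I. Nagar, D. Orlando, S. Reffert and A. Sever, *Anyon crystallization by statistics*, arXiv:2609.25249.

[8] G. Di Fratta and V. V. Slastikov, arXiv:2611.17543; Q. Cheng, arXiv:2612.12459. Both build on a Gaussian Fourier certificate due to OpenAI (2026).

[9] R. Jackiw and S.-Y. Pi, Phys. Rev. Lett. **64**, 2969 (1990).

[10] H. Brezis, J.-M. Coron and E. H. Lieb, Commun. Math. Phys. **107**, 649 (1986).

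[11] E. Sandier, J. Funct. Anal. **152**, 379 (1998); R. L. Jerrard, SIAM J. Math. Anal. **30**, 721 (1999).

[12] F. Fiala, Comment. Math. Helv. **13**, 293 (1941); P. Hartman, Amer. J. Math. **86**, 705 (1964).

[13] J. M. Baptista, *Vortices as degenerate metrics*, Lett. Math. Phys. **104**, 731 (2014).

[14] E. H. Lieb and H. Narnhofer, J. Stat. Phys. **12**, 291 (1975).

[15] C. Mantegazza and A. C. Mennucci, Appl. Math. Optim. **47**, 1 (2003); P. Cannarsa and C. Sinestrari, *Semiconcave Functions, Hamilton–Jacobi Equations, and Optimal Control* (Birkhäuser, 2004).

[16] L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions* (CRC Press, 1992), Ch. 6.

[17] A. Aftalion, X. Blanc and F. Nier, J. Funct. Anal. **241**, 661 (2006).
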